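\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\br}{\mathbf r}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\bar{\mathfrak g}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\nspl}{\mathrm{nspl}}
\newcommand{\DS}{D_{\SL(2)}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title{Spaces of $\SL(2)$-orbits and Gram matrices of Hodge metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kato, Nakayama and Usui that the space of $\SL(2)$-orbits of mixed Hodge structures carries two natural real analytic structures, each with a log structure with sign. The charts are compared by applying Cramer's rule to the Gram matrix of the Hodge metric with its rows rescaled. The logarithm of the same matrix gives a local description by monomials.
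\end{abstract}

\maketitle

\section*{\S0. Introduction}

\para{0.1} Consider first a Griffiths domain $D$ of polarized Hodge structures. By the work of Schmid \cite{Sc} and of Cattani, Kaplan and Schmid \cite{CKS}, a degenerating variation of Hodge structure is approximated by an $\SL(2)$-orbit. Kato and Usui \cite{KU1}, \cite{KU2} added classes of such orbits to $D$ as points at infinity. In the resulting topological space $\DS$, the approximation becomes a convergence.

\para{0.2} Kato, Nakayama and Usui \cite{II} constructed $\DS$ for mixed Hodge structures with polarized graded quotients. Their main theorem, \cite[Theorem 3.2.10]{II}, makes this set into an object of a category $\cB_\R(\log)$ of spaces with real analytic functions and log structures with sign. It does so in two ways, denoted by $\DS^I$ and $\DS^{II}$. The construction is developed further in \cite{IV}. It is extended to linear algebraic groups in \cite{V}, by a method which the authors describe as similar to the earlier one. I know of no other proof.

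The present paper gives a simpler proof of the whole theorem, restated as Theorem 3.1.6 below. We also prove the propositions on which its statement depends, \cite[3.2.5--3.2.7, 3.2.9]{II}.

\para{0.3} Here is the idea. A chart of $\DS$ is attached to a set $\Theta$ of weight filtrations and a torus $\alpha$ which splits them. A point of $D$ is written as $x=\alpha(t)y$ with $y$ in a slice. The coordinates include $t$, $y$, and the Borel--Serre splittings $Y_j(x)$ for $j\in\Theta$. There are two main points to prove.

(1) Near a boundary point whose own set of weight filtrations is $J\subset\Theta$, the $Y_j$ with $j\notin J$ are analytic functions of the other coordinates.

(2) The sheaf of analytic relations among the coordinates is locally finitely generated.

In \cite[\S\S3.3--3.4]{II}, both are obtained from local models built with product decompositions in the group. That proof controls the weights in the Taylor series of these decompositions, identifies the boundary points of the models with $\SL(2)$-orbits by results of \cite{KU2}, and computes tangent maps on an auxiliary smooth space.

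We use instead the matrix
\[
\Gamma_{ab}(x)=t^{2\mu_a}\,h_x(e_a,e_b),
\]
where $h_x$ is the Hodge metric and $e_a$ runs through a basis of eigenvectors of the torus, of weights $\mu_a$. An orthogonal complement is the kernel of some rows of a Gram matrix, and rescaling rows does not change their kernel. So $\Gamma$ determines all the $Y_j$. Conversely, the $Y_j$ with $j\in J$ give a linear system for each row of $\Gamma$, and this system is unitriangular at the boundary point. This proves (1). Passing to $\log\Gamma$ turns the coordinates into Laurent monomials, and (2) follows from an elementary lemma on monomial maps. We never need to determine which boundary points of a model are $\SL(2)$-orbits.

\para{0.4} The definitions and charts are those of \cite{II}. The comparison of two splittings and the use of a norm of $\delta$ are adapted from \cite[3.3.6--3.3.10, 3.3.13--3.3.14]{II}. The idea of following a Lie algebra element together with its two conjugates by the torus comes from \cite{KU2} and \cite[3.4.2]{II}. Lemma 2.2 is essentially in \cite[\S3]{KU1}; we include a proof. Treating Borel--Serre theory through inner products and volumes of graded pieces goes back at least to Grayson \cite{Gr}. Lemma 3.3.1 is an analytic version of the standard description of toric ideals \cite[Chapter 4]{St}. The new ingredients are Lemma 3.2.4 and its use in Proposition 3.3.3.

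Two specialized results are quoted, and both describe objects occurring in the statement. One is the definition and analyticity of the canonical splitting (1.1.1). The other is the description of the topology of \cite{KU1} (3.4.4), which is needed only for the last clause of the theorem and is quoted for the same purpose in \cite{II}. The explicit models \cite[3.4.4, 3.4.6]{II} and the later results of that paper are neither used nor reproved.

\para{0.5} In \S1 we collect facts about splittings, and in \S2 we recall the set $\DS$. The theorem is stated in \S3.1 and proved in \S\S3.2--3.4.

\section*{Notation}

Fix a lattice $H_0$, a rational increasing filtration $W$ on $H=\R\otimes H_0$, non-degenerate rational $(-1)^w$-symmetric forms $\langle\ ,\ \rangle_w$ on the $\gr^W_w$, and Hodge numbers. Put $V=\bigoplus_w\gr^W_w$.

Let $D$ be the classifying space of mixed Hodge structures with polarized graded quotients of this type. Let $D_\nspl$ be the open set of those which are not split over $\R$. Write $x\mapsto\bar x$ for the projection from $D$ to $\bar D=\prod_wD(\gr^W_w)$.

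Let $G$ be the group of automorphisms of $(H,W)$ preserving all $\langle\ ,\ \rangle_w$. Let $\bar G$ be the corresponding group of graded automorphisms of $V$, with Lie algebra $\fg$. It acts transitively on $\bar D$. If each form is preserved only up to a positive factor, we speak of a \emph{similitude}. Similitudes of $H$ act on $D$, and those of $V$ act on $\bar D$.

For $F\in\bar D$ with Weil operator $C_F$, the Hodge metric $h_F=\bigoplus_w\langle C_F\,\cdot\,,\,\cdot\,\rangle_w$ is an inner product on $V$. It satisfies $h_{gF}(gv,gv')=h_F(v,v')$ for $g\in\bar G$. Functions on $\bar D$ are also regarded as functions on spaces over $\bar D$; thus $h_x=h_{\bar x}$.

For a finite set $\Theta$, we order $\mathbf Z^\Theta$ componentwise and write $t^\mu=\prod_jt_j^{\mu(j)}$. For $J\subset\Theta$, we write $t_J$ for the $J$-part of $t$, completed by $1$'s when necessary. ``Analytic'' means real analytic.

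\section*{\S1. Basic facts}

\subsection*{\S1.1. Canonical splittings}

\para{1.1.1} Let $\spl(W)\subset\operatorname{Hom}(V,H)$ be the affine space of splittings of $W$. Let $\cL$ be the part of $\End(V)$ of weights $\le-2$. For $F\in\bar D$, let $\cL(F)\subset\cL$ consist of the elements having only Hodge components of types $(p,q)$ with $p,q<0$.

By \cite[(2.20)]{CKS}, each $x\in D$ is uniquely of the form $s'\exp(i\delta)\bar x$ with $s'\in\spl(W)$ and $\delta=\delta(x)\in\cL(\bar x)$. The \emph{canonical splitting} is $\spl_W(x)=s'\exp(\zeta)$, where $\zeta$ is a universal Lie polynomial in the Hodge components of $\delta$ \cite[(6.60)]{CKS}. The map $x\mapsto(\bar x,\delta(x),\spl_W(x))$ is an analytic isomorphism
\[
D\simeq\{(F,\delta)\mid F\in\bar D,\ \delta\in\cL(F)\}\times\spl(W),
\]
under which $D_\nspl$ is given by $\delta\ne0$. For a similitude $g$ of $H$ inducing $\bar g$ on $V$, the definitions give
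\[
\delta(gx)=\Ad(\bar g)\delta(x),\qquad \spl_W(gx)=g\,\spl_W(x)\,\bar g^{-1}.
\]

\para{1.1.2} We recall the compactification $\bar\cL$ of \cite[\S7]{I}. For $a>0$ put $a\circ\delta=\sum_ka^k\delta_k$, where $\delta_k$ is the component of weight $k$. Let $S$ be the unit sphere of $\cL$ for an inner product making the weight spaces orthogonal. Then $\circ$ identifies $\R_{>0}\times S$ with $\cL\smallsetminus\{0\}$, and $\bar\cL$ is obtained by enlarging this to $\R_{\ge0}\times S$. Let $\epsilon$ be the first coordinate on $\R_{\ge0}\times S$.

The operation $\circ$ extends to an analytic map $\R_{\ge0}\times(\cL\smallsetminus\{0\})\to\bar\cL$, with $\epsilon(a\circ\delta)=a\epsilon(\delta)$. Graded automorphisms of $\cL$ commute with $\circ$. Hence they act analytically on $\bar\cL$ and multiply $\epsilon$ by a positive analytic function. Put
\[
X^{II}=\{(F,\delta)\in\bar D\times\bar\cL\mid\delta\in\overline{\cL(F)}\}.
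\]
Similitudes of $V$ act on $X^{II}$. Local sections of $\bar G\to\bar D$, $g\mapsto gF$, show that $X^{II}$ is a closed submanifold with boundary, isomorphic to $\bar D\times\overline{\cL(F)}$ over a neighborhood of $F$.

\subsection*{\S1.2. Splittings of sets of filtrations}

\para{1.2.1} Let $\Theta$ be a finite set of increasing filtrations on $H$ (case I), or of graded increasing filtrations on $V$ (case II). We write $W^j$ for the filtration $j\in\Theta$. A \emph{splitting} of $\Theta$ is an algebraic action $\alpha$ of $(\R^\times)^\Theta$ on $(H,W)$, respectively on the graded space $V$, with the following properties.

(1) $W^j_k$ is the sum of the weight spaces of weights $\mu$ with $\mu(j)\le k$.

(2) $\tilde\alpha(t):=\bigoplus_w(\prod_jt_j)^{-w}\gr^W_w(\alpha(t))$ belongs to $\bar G$.

Thus $\alpha(t)$ is a similitude, and it acts on $\bar D$ as $\tilde\alpha(t)$ does. The restriction $\alpha_J$ of $\alpha$ to $(\R^\times)^J$ is a splitting of $J\subset\Theta$. The torus $\tilde\alpha$ satisfies (1) for the recentered filtrations
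\[
M^j_k=\textstyle\bigoplus_wW^j_{k+w}(\gr^W_w)\subset V.
\]

\para{1.2.2} For $F\in\bar D$, let $Y_j(F)\in\End(V)$ act as $k$ on the $h_F$-orthogonal complement of $M^j_{k-1}$ in $M^j_k$. This is the Borel--Serre splitting of $W^j(\gr^W)$ at $F$, written as a grading operator. Indeed, that splitting is defined by requiring its one-parameter group to be inverted by the Cartan involution at $F$ \cite[2.1.9]{II}, which means that this group is self-adjoint for $h_F$.

\begin{stmt}{Lemma 1.2.3}
Let $\alpha,\alpha'$ be splittings of the same set $J$. Then $c(s)=\alpha(s)^{-1}\alpha'(s)$ extends to a polynomial map from $\R^J$ to $G$ (to $\bar G$ in case II), and $c(0)\alpha'(s)=\alpha(s)c(0)$.
\end{stmt}

\begin{proof}
Let $P_\mu,P'_\lambda$ be the weight projectors. By 1.2.1 (1), $P_\mu P'_\lambda=0$ unless $\mu\le\lambda$. So $c(s)=\sum_{\mu\le\lambda}s^{\lambda-\mu}P_\mu P'_\lambda$ is a polynomial. By 1.2.1 (2) and continuity it preserves the forms for every $s$; in particular it is invertible. Finally, let $s'\to0$ in $c(s')\alpha'(s)=\alpha(s)c(ss')$.
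\end{proof}

\section*{\S2. The set $\DS$}

\para{2.1} Following \cite[\S\S2.3, 2.5]{II}, an \emph{$\SL(2)$-orbit of rank $n$} consists of a homomorphism $\rho:\SL(2,\C)^n\to\bar G_\C$ defined over $\R$, a $\rho$-equivariant map $\varphi$ from $\mathbf P^1(\C)^n$ to the compact dual of $\bar D$, and a point $\br\in D$ with $\bar\br=\varphi(i,\dots,i)$. Two conditions are imposed. First, $\rho_*$ respects the Hodge filtrations on the Lie algebras given by $z$ and $\varphi(z)$, for every $z$. Second, $\rho$ is non-trivial on each factor, except that it may be trivial on the first one if $\br\in D_\nspl$.

Let $\eta_j\in\fg$ be the image of $\operatorname{diag}(-1,1)$ in the $j$-th factor, and put $E_j=\eta_1+\dots+\eta_j$. Let $\tau$ be the action of $(\R^\times)^n$ on $H$ which corresponds under $\spl_W(\br)$ to $\prod_js_j^{\,w+E_j}$ on $\gr^W_w$. It defines filtrations $W^1,\dots,W^n$ by 1.2.1 (1).

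Two orbits are equivalent if one is the translate of the other by $\tau(s)$ for some $s\in\R^n_{>0}$. The set $\DS$ consists of the classes for which all $W^j(\gr^W)$ are rational. Its part of rank $0$ is $D$. The following depend only on the class $p$: the action $\tau_p=\tau$, the \emph{torus orbit} $\tau(\R_{>0}^n)\br$, and the sets
\[
\cW(p)=\{W^1,\dots,W^n\},\qquad\overline\cW(p)=\{W^j(\gr^W)\mid W^j\ne W\}.
\]
We call $p$ \emph{non-split} if $\br\in D_\nspl$.

\begin{stmt}{Lemma 2.2}
{\rm(i)} On the torus orbit of $p$, we have $Y_j=E_j$ and $\spl_W=\spl_W(\br)$.

{\rm(ii)} The non-zero $E_j$ are linearly independent, and the $W^j(\gr^W)$ are distinct. We have $W^j=W$ if and only if $E_j=0$, and then $p$ is non-split.

{\rm(iii)} The class $p$ is determined by $\cW(p)$ and one point of its torus orbit.
\end{stmt}

\begin{proof}
The matrix $\operatorname{diag}(-1,1)$ exchanges the vectors $(i,1)$ and $(-i,1)$. So for the Hodge structure at $i$ it has two components, of types $(1,-1)$ and $(-1,1)$, and these generate $\mathfrak{sl}(2,\C)$. Since $\rho_*$ is a morphism of Hodge structures, $\eta_j$ anticommutes with $C_{\bar\br}$. Hence $\eta_j$ is self-adjoint for $h_\br$, and $Y_j(\br)=E_j$. Translating by $\tau(s)$ gives (i).

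For $k\ne j$, the element $\eta_k$ is a commutator of elements commuting with $\eta_j$, so $\tr(\eta_k\eta_j)=0$. Thus the non-zero $\eta_j$ are independent, and $\tr(E_j^2)=\sum_kk^2\dim\gr^{M^j}_k$ increases strictly with $j$. This gives (ii), and shows that the set $\cW(p)$ determines its own numbering.

By (i), $\cW(p)$ and $\br$ now determine the $\eta_j$ and their Hodge components. So they determine $\rho$, and then $\varphi$ by equivariance.
\end{proof}

By (ii) we may identify $\overline\cW(p)$ with $\cW(p)\smallsetminus\{W\}$. Let $\bar\tau_p$ be the restriction of $\gr^W(\tau_p)$ to the corresponding factors. Then $\tau_p$ is a splitting of $\cW(p)$, and $\bar\tau_p$ is a splitting of $\overline\cW(p)$.

\section*{\S3. Real analytic structures of $\DS$}

\subsection*{\S3.1. The charts and the theorem}

\para{3.1.1} An object of $\cB'_\R$ is a local ringed space $A$ over $\R$ which locally has a morphism $\iota$ to some $\R^N$ such that $\iota$ is a topological embedding and $\iota^{-1}\cO_{\R^N}\to\cO_A$ is surjective. It belongs to $\cB_\R$ if the kernel can be taken to be finitely generated. Adding an fs log structure with sign gives the categories $\cB'_\R(\log)$ and $\cB_\R(\log)$ \cite[3.1.1, 3.1.5]{II}.

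We need only the following examples. On an analytic manifold with corners $B$, the log structure $M$ is generated by the units and the boundary coordinates. The sign is given by the submonoid $M_{>0}$ generated by the positive units and the boundary coordinates. An injection of a set $A$ into $B$ gives $A$ an \emph{induced structure} in $\cB'_\R(\log)$. It consists of the subspace topology, the functions which are locally restrictions of analytic functions, and the inverse image of $(M,M_{>0})$.

\para{3.1.2} We treat the two structures together by means of the following notation.
\[
\begin{array}{c|cccc}
&X&\pi:D\to X&J(p)&\sigma_p\\ \hline
\text{case I}&D&x\mapsto x&\cW(p)&\tau_p\\
\text{case II}&X^{II}&x\mapsto(\bar x,\delta(x))&\overline\cW(p)&\bar\tau_p
\end{array}
\]
A set $\Theta$ is \emph{admissible} if it equals $J(p)$ for some $p\in\DS$. For such $\Theta$, and $*=I$ or $II$ according to the case, put
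\[
\DS^*(\Theta)=\{p\in\DS\mid J(p)\subset\Theta\}.
\]
Let $A(\Theta)$ be this set, with one exception. In case I with $W\in\Theta$, let $A(\Theta)$ be its non-split part, and understand that all maps attached to $\Theta$ below are defined on $D_\nspl$ only. We always have $p\in A(J(p))$.

A \emph{distance to $\Theta$-boundary} is an analytic map $\beta$ to $\R^\Theta_{>0}$, defined on $D$ in case I and on $\bar D$ in case II, such that $\beta(\alpha(t)x)=t\beta(x)$ for all splittings $\alpha$ of $\Theta$ and all $t\in\R_{>0}^\Theta$.

\para{3.1.3} A \emph{chart} is a triple $(\Theta,\alpha,\beta)$ consisting of an admissible set, a splitting and a distance. Its coordinates at $x\in D$ are
\[
t=\beta(\pi x),\qquad y=\alpha(t)^{-1}\pi x,\qquad\nu=(t,\,y,\,\spl_W,\,(Y_j)_{j\in\Theta}).
\]
We regard $\nu$ as a map to $\R_{\ge0}^\Theta\times X\times\spl(W)\times\End(V)^\Theta$. This is the map $\nu_{\alpha,\beta}$ of \cite[3.2.6]{II}, up to closed embeddings of the targets which do not affect induced structures.

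For a map $f$ defined on an open subset of $D$ and for $p\in\DS$, we write
\[
f(p)=\lim_{s\to0}f(\tau_p(s)\br)\qquad(s\in\R_{>0}^{\cW(p)})
\]
if the right side makes sense. It does not depend on the point $\br$ of the torus orbit.

\begin{stmt}{Proposition 3.1.4}
Every admissible $\Theta$ has a distance to $\Theta$-boundary.
\end{stmt}

\begin{stmt}{Proposition 3.1.5}
For every chart, $\nu(p)$ exists for all $p\in A(\Theta)$, and $\nu$ is injective on $A(\Theta)$.
\end{stmt}

\begin{stmt}{Theorem 3.1.6 (Kato--Nakayama--Usui)}
{\rm(i)} The set $\DS$ has a unique structure $\DS^I$ in $\cB_\R(\log)$ such that, for every chart in case I, the set $A(\Theta)$ is open and carries the structure induced by $\nu$. Every $\DS^I(\Theta)$ is open, and so is its non-split part.

{\rm(ii)} The set $\DS$ has a unique structure $\DS^{II}$ in $\cB_\R(\log)$ such that, for every chart in case II, the set $\DS^{II}(\Theta)$ is open and carries the structure induced by $\nu$.

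{\rm(iii)} The identity map is a morphism $\DS^I\to\DS^{II}$, and the log structure with sign of the source is the inverse image of that of the target. If $W$ is pure, this morphism is an isomorphism, and the topology is that of \cite{KU1}.
\end{stmt}

In particular, the induced structure on $A(\Theta)$ is independent of $\alpha$ and $\beta$.

\subsection*{\S3.2. Proofs of the propositions and comparison of charts}

\para{3.2.1} \emph{Proof of Proposition 3.1.4.} Let $i,j$ run through $\Theta\smallsetminus\{W\}$. Fix a basis of each $\gr^{M^j}_k$. The metric $h_F$ induces an inner product on this subquotient; let $d_{j,k}(F)$ be its Gram determinant. Put
\[
\lambda_j(F)=-\tfrac12\sum_kk\log d_{j,k}(F).
\]
Let $\alpha$ be any splitting, and write $\tilde\alpha(t)=\prod_it_i^{A_i}$. (A factor indexed by $W$ contributes nothing to $\tilde\alpha$.) Replacing $F$ by $\alpha(t)F$ multiplies $d_{j,k}$ by $\det(\tilde\alpha(t)\mid\gr^{M^j}_k)^{-2}$. Therefore
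\[
\lambda_j(\alpha(t)F)=\lambda_j(F)+\sum_i\tr(A_jA_i)\log t_i.
\]
The matrix $T=(\tr(A_jA_i))$ is independent of $\alpha$, because any two splittings are conjugate by 1.2.3. Taking $\alpha=\sigma_p$ with $J(p)=\Theta$, we see from 2.2 that $T$ is the Gram matrix of independent self-adjoint operators. So $T$ is invertible, and we define the $\beta_j$ by $(\log\beta_j)_j=T^{-1}(\lambda_j)_j$.

If $W\in\Theta$, one more component is needed. Let $K>0$ be a common multiple of the weights of $\cL$, and let $\|\ \|_x$ be the Hilbert--Schmidt norm given by $h_x$. The function $Q(x)=\sum_{k\ge2}\|\delta(x)_{-k}\|_x^{2K/k}$ is analytic and positive on $D_\nspl$. By 1.1.1, $\alpha(t)$ multiplies it by $(t_W\prod_jt_j)^{-2K}$. Take $\beta_W=Q^{-1/(2K)}\prod_j\beta_j^{-1}$. \qed

\para{3.2.2} The following notation lets us do all computations inside $D$. Let $f,g$ be maps from open subsets of $D$ to manifolds with corners, and suppose that $f(p)$ exists. We write $f\succ_pg$ if there is an analytic map $\psi$ on an open neighborhood $U$ of $f(p)$ such that $g$ is defined and equal to $\psi\circ f$ on $f^{-1}(U)$.

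In this situation, for every $q\in\DS$ with $f(q)\in U$, the limit $g(q)$ exists and equals $\psi(f(q))$. The relation $\succ_p$ is transitive. We write $f\sim_pg$ if it holds in both directions.

\para{3.2.3} Fix a chart and a point $p\in A(\Theta)$, and put $J=J(p)$. We compute $t(p)$ and $y(p)$. Put $\br_s=(\bar\br,s_W\circ\delta(\br))$ in case II with $W\in\cW(p)$, and $\br_s=\pi\br$ otherwise. As $s\to0$, $\br_s$ tends to a point $\br_0\in X$. Let $c(s)=\alpha_J(s)^{-1}\sigma_p(s)$, as in 1.2.3. Then
\[
\pi(\tau_p(s)\br)=\sigma_p(s_J)\br_s=\alpha(s_J)\,c(s_J)\br_s.
\]
So at the point $\tau_p(s)\br$ we have
\begin{equation}
t=s_Ju_s,\qquad y=\alpha(u_s)^{-1}c(s_J)\br_s,\qquad\text{where }u_s=\beta(c(s_J)\br_s).\tag{1}
\end{equation}
Here $u_s$ tends to $u_0\in\R^\Theta_{>0}$. Hence $t(p)$ and $y(p)$ exist, and we see the following.

(2) $t_j(p)=0$ if and only if $j\in J$. In case I, $p$ is non-split if and only if $y(p)\in D_\nspl$. In case II, $W\in\cW(p)$ if and only if $y(p)\in\partial X$.

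(3) For every $j\in\cW(p)$, the ratio $t_j/s_j$ has a positive limit. Here in case II we put $t_W=\epsilon(y)$, the value of $\epsilon$ on the $\bar\cL$-component of $y$.

By 2.2 (i), $\spl_W(p)$ exists too, and $Y_j(p)=E_j$ for $j\in J$.

Now choose a basis $(e_a)$ of $V$ with $\tilde\alpha(t)e_a=t^{\mu_a}e_a$. Since $\bar x=\tilde\alpha(t)\bar y$, the matrix of 0.3 has two expressions:
\begin{equation}
\Gamma_{ab}=t^{2\mu_a}h_x(e_a,e_b)=t^{\mu_a-\mu_b}h_y(e_a,e_b).\tag{4}
\end{equation}

\begin{stmt}{Lemma 3.2.4}
We have
\[
(t,y,(Y_j)_{j\in J})\ \succ_p\ (t,y,\Gamma)\ \succ_p\ (t,y,(Y_j)_{j\in\Theta}).
\]
Hence the three maps have limits at $p$ and are equivalent for $\sim_p$.
\end{stmt}

\begin{proof}
Fix $a$, and regard the row $\Gamma_a$ as the linear form $t^{2\mu_a}h_x(e_a,\,\cdot\,)$. For each $b$ we define a vector $v_b$ on which the value of $\Gamma_a$ is known.

If $\mu_a(j)\ge\mu_b(j)$ for all $j\in J$, put $v_b=e_b$. Then
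\[
\Gamma_a(v_b)=t^{\mu_a-\mu_b}h_y(e_a,e_b).
\]
This is analytic in $(t,y)$ near $(t(p),y(p))$, because $t_j(p)\ne0$ for $j\notin J$.

Otherwise choose $j\in J$ with $\mu_a(j)<\mu_b(j)$. Let $v_b$ be the component of $e_b$ in the $\mu_b(j)$-eigenspace of $Y_j(x)$. The eigenvalues of $Y_j(x)$ are fixed, so $v_b$ is a polynomial function of $Y_j(x)$. This eigenspace is $h_x$-orthogonal to $M^j_{\mu_b(j)-1}$, which contains $e_a$. Thus
\[
\Gamma_a(v_b)=0.
\]

We claim that the limits of the $v_b$ at $p$ form a basis. In the second case, $v_b-e_b$ lies in $M^j_{\mu_b(j)-1}$. Its limit also lies in $M^i_{\mu_b(i)}$ for every $i\in J$, since $Y_j(p)=E_j$ commutes with $E_i$ and so preserves $M^i$. The limit is therefore a combination of vectors $e_d$ with $\sum_{i\in J}\mu_d(i)<\sum_{i\in J}\mu_b(i)$. So the matrix of the $v_b$ is unitriangular at $p$. Cramer's rule now gives the first relation.

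For the second, fix $j\in\Theta$ and $k$, and let $K=\{a\mid\mu_a(j)\le k\}$. The $e_a$ with $a\in K$ span $M^j_k$. The orthogonal complement of $M^j_k$ is the kernel of the submatrix $\Gamma_{K\bullet}$ formed by the rows in $K$. Hence the orthogonal projection $V\to M^j_k$ has matrix
\[
\Gamma_{KK}^{-1}\,\Gamma_{K\bullet}.
\]
By 3.2.3 (4), $\det\Gamma_{KK}=\det(h_y(e_a,e_b))_{a,b\in K}$, whose limit at $p$ is positive. So this projection is analytic in $\Gamma$ near $\Gamma(p)$. Finally, $Y_j$ is a fixed linear combination of these projections.
\end{proof}

\para{3.2.5. Example} Let $D$ be the upper half plane, with $x=u+iv$, $\tilde\alpha(t)=\operatorname{diag}(t^{-1},t)$ and $t=v^{-1/2}$. Then
\[
h_x=\frac1v\begin{pmatrix}1&-u\\-u&u^2+v^2\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}1&-u\\-t^4u&1+t^4u^2\end{pmatrix}.
\]
The kernel of the first row is spanned by $ue_1+e_2$, and gives the Borel--Serre splitting.

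\para{3.2.6} \emph{Proof of Proposition 3.1.5.} The limit $\nu(p)$ exists by 3.2.3 and 3.2.4. We recover $p$ from it.

By 3.2.3 (2), $\nu(p)$ determines $J$ and tells whether $W\in\cW(p)$. It contains $\spl_W(\br)$ and the $E_j$ for $j\in J$. So it determines $\tau_p$, $\cW(p)$ and $c(0)$.

By 1.2.3, replacing $\br$ by $\tau_p(s)\br$ with $s\in\R^J_{>0}$ multiplies $u_0$ by $s$. Choose $\br$ so that the $J$-part of $u_0$ is $1$. Then $t(p)$ determines $u_0$, and 3.2.3 (1) gives $\br_0=c(0)^{-1}\alpha(u_0)y(p)$. By 1.1.1, $\br_0$ and $\spl_W(\br)$ determine $\br$, up to the action of the $W$-factor of $\tau_p$ when $\br_0\in\partial X$. Now apply 2.2 (iii). \qed

\begin{stmt}{Lemma 3.2.7}
Let $(\Theta,\alpha,\beta)$ and $(\Theta',\alpha',\beta')$ be charts in the same case, and let $p\in A(\Theta)\cap A(\Theta')$. Then $\nu\sim_p\nu'$. For $j\in\cW(p)$, the ratio $t'_j/t_j$ is a positive analytic function of $\nu$ near $\nu(p)$.
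\end{stmt}

\begin{proof}
Let $J=J(p)$ and $c'(s)=\alpha'_J(s)^{-1}\alpha_J(s)$. Put
\[
x'=c'(t_J)\,\alpha(t_{\Theta\smallsetminus J})\,y.
\]
By 1.2.3, this is analytic in $(t,y)$ near $(t(p),y(p))$. If $\beta'$ is defined only on $D_\nspl$, then $p$ is non-split, so $y$ and $x'$ lie in $D_\nspl$ there. Since $\pi x=\alpha'(t_J)x'$, we have
\[
t'=t_J\,\beta'(x'),\qquad y'=\alpha'(\beta'(x'))^{-1}x'.
\]
These formulas give the assertion on $t'_j/t_j$; for $j=W$ in case II, use 1.1.2. With 3.2.4 they also give
\[
\nu\ \succ_p\ (t',y',\spl_W,(Y_j)_{j\in J})\ \succ_p\ \nu'.
\]
The converse follows by symmetry.
\end{proof}

\subsection*{\S3.3. Local properties}

\begin{stmt}{Lemma 3.3.1}
Let $\Omega$ be a union of connected components of $(\R^\times)^d$. Let $\phi:\Omega\to\R^N$ be a map whose components are Laurent monomials, and let $I\subset\R[T_1,\dots,T_N]$ be the ideal of polynomial relations among them. Let $q$ lie in the closure of $\phi(\Omega)$. Assume that the group of Laurent monomials has a basis, divided into two families $\xi$ and $\omega$, with the following property.

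$(*)$ Each member of $\xi$ is a $\phi_i$ with $q_i\ne0$, and each $\phi_i$ with $q_i\ne0$ is a Laurent monomial in $\xi$.

Then the analytic germs at $q$ which vanish on $\phi(\Omega)$ form the ideal $I\cO_q$.
\end{stmt}

\begin{proof}
Clearly $I\cO_q$ vanishes on $\phi(\Omega)$. Conversely, let $f$ vanish there. Let $T'$ be the coordinates corresponding to $\xi$, and $T''$ those which are zero at $q$. Modulo $I\cO_q$, the remaining coordinates are Laurent monomials in the units $T'$. So we may assume that
\[
f=\sum_\gamma f_\gamma(T')\,(T'')^\gamma,
\]
with absolute convergence on a box around $q$ on which no member of $T'$ vanishes. Write the pull-back of $(T'')^\gamma$ as $\xi^{a(\gamma)}\omega^{b(\gamma)}$.

The map $b$ has finite fibers. Indeed, take a point of $\Omega$ with image so near $q$ that $|\omega^{b(\gamma)}|\le1/2$ whenever $|\gamma|=1$. At this point $|\omega^{b(\gamma)}|\le2^{-|\gamma|}$ for all $\gamma$, which bounds $|\gamma|$ in terms of $b(\gamma)$.

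The series $\sum f_\gamma(\xi)\xi^{a(\gamma)}\omega^{b(\gamma)}$ converges absolutely to $0$ on a non-empty open box in the variables $(\xi,\omega)$. For fixed $\xi$, it is a Laurent series in $\omega$. It converges on the corresponding product of complex annuli and vanishes on a real box, so its coefficients are zero. Thus, for every exponent $e$,
\[
\sum_{b(\gamma)=e}f_\gamma(T')\,(T')^{a(\gamma)}=0.
\]
This holds on an open set, and hence on the whole box around $q$ by analytic continuation.

The class of $(T')^{-a(\gamma)}(T'')^\gamma$ modulo $I\cO_q$ depends only on $b(\gamma)$. So each finite sum $\sum_{b(\gamma)=e}f_\gamma(T')(T'')^\gamma$ belongs to $I\cO_q$. Subtracting finitely many of them from $f$ shows that $f\in I\cO_q+\mathfrak m_q^k$ for every $k$. Since $\cO_q$ is a Noetherian local ring, Krull's intersection theorem gives $f\in I\cO_q$.
\end{proof}

\para{3.3.2} Fix $p$ and $\br$. Take a chart with $\Theta=J(p)$ and $\alpha=\sigma_p$, and multiply $\beta$ by a constant so that $\beta(\br_0)=1$. By 2.2 (i), we can choose the basis $(e_a)$ orthonormal for $h_\br$. Identify inner products with their matrices. Then
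\[
\Gamma=\tilde\alpha(t)\,h_y\,\tilde\alpha(t)^{-1},\qquad t(p)=0,\qquad y(p)=\br_0,\qquad\Gamma(p)=1.
\]
By the equivariance of $\beta$, the set $\Sigma=\{\beta=1\}\subset X$ is a submanifold transversal to the $\alpha$-orbits. Put $Z=\Sigma$ in case I and $Z=\Sigma\times\spl(W)$ in case II. The map $(t,y)$, respectively $(t,y,\spl_W)$, identifies $D\cap A(\Theta)$ with $\R_{>0}^\Theta\times(Z\smallsetminus\partial Z)$. Let $(0,o)$ be its limit at $p$.

\begin{stmt}{Proposition 3.3.3}
There are local coordinates $(z_i)$ on $Z$ centered at $o$ such that $\nu\sim_p\iota$, where the components of $\iota$ are the $t_j$, the $z_i$, and finitely many monomials $t^mz_i$ with $m\in\mathbf Z^\Theta$. If $o\in\partial Z$, one of the $z_i$ is a boundary coordinate.
\end{stmt}

\begin{proof}
For $F\in\bar D$, the matrix $h_F=C_{\bar\br}^{-1}C_F$ is a positive definite symmetric element of $\bar G$. So $\ell(F)=\log h_F$ is a symmetric element of $\fg$. Since $\ell(e^A\bar\br)=-2A$ for symmetric $A\in\fg$, the map $\ell$ is a submersion at $\bar\br$ to the space of symmetric elements.

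Let $\fg=\bigoplus_m\fg_m$ be the weight decomposition under $\tilde\alpha$. The transposition $A^\top=-C_{\bar\br}AC_{\bar\br}^{-1}$ exchanges $\fg_m$ and $\fg_{-m}$. Let $P$ contain one member of each pair $\pm m$ of non-zero weights. Then
\begin{equation}
\log\Gamma=\Ad(\tilde\alpha(t))\ell(y)=\ell_0(y)+\sum_{m\in P}\bigl(t^m\ell_m(y)+t^{-m}\ell_m(y)^\top\bigr).\tag{1}
\end{equation}
In case I, the torus acts on the affine space $\spl(W)$ as in 1.1.1, and fixes $\spl_W(\br)$. Let $\ell'_m(y)$ be the weight components of $\spl_W(y)-\spl_W(\br)$. Then
\begin{equation}
\spl_W(x)=\spl_W(\br)+\sum_mt^m\ell'_m(y).\tag{2}
\end{equation}

Consider the map $((\ell_m)_{m\in P},(\ell'_m)_m)$ on $D$ in case I, and the map $(\ell_m)_{m\in P}$ on $\bar D$ in case II. By the first paragraph and 1.1.1, it is a submersion at $\br$, respectively $\bar\br$. It vanishes on the $\alpha$-orbit of this point, where $h=\tilde\alpha(s)^{-2}$ and $\spl_W$ is constant. Hence it remains a submersion on the slice $\{\beta=1\}$.

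In case I this slice is $Z$. In case II, $Z$ is locally its product with $\overline{\cL(\bar\br)}\times\spl(W)$. So the scalar components of our map can be completed to local coordinates $(z_i)$ on $Z$, with a boundary coordinate if $o\in\partial Z$.

Let $\iota$ consist of the $t_j$, the $z_i$, the components of $t^{\pm m}\ell_m(y)$ for $m\in P$, and in case I those of $t^m\ell'_m(y)$. As $\Gamma(p)=1$, formulas (1) and (2) give $\iota\sim_p(t,y,\spl_W,\Gamma)$. The last map is equivalent to $\nu$ by 3.2.4.
\end{proof}

\subsection*{\S3.4. Proof of the theorem}

\para{3.4.1} \emph{Gluing.} Give each $A(\Theta)$ the structure induced by a chart. By the definition of $\nu(p)$, the points of $D$ are dense in it. Let $p\in A(\Theta)$. By 3.2.3 (2), the condition $J(q)\subset J(p)$ is open on $A(\Theta)$. In case I, so is the condition that $q$ be non-split. Hence $A(\Theta)\cap A(\Theta')$ is open in $A(\Theta)$ and in $A(\Theta')$. By 3.2.7 and 3.2.2, any two charts induce the same topology and the same functions on this intersection.

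The stalk at $p$ of the induced log structure is $\cO_p^\times\times\mathbf N^{\cW(p)}$, and it maps to $\cO_p$ by $(u,n)\mapsto u\prod_jt_j^{n_j}$. This map is injective: the product determines $n$ by 3.2.3 (3), and then $u$ by density. So $M$ and $M_{>0}$ are subsheaves of $\cO$. By the last assertion of 3.2.7, they do not depend on the chart.

The charts therefore glue to a unique object of $\cB'_\R(\log)$ in each case. The set $\DS^I(\Theta)$ is open because it is the union of the $A(J(p))$ over its points $p$. Its non-split part is open by what we saw above.

\para{3.4.2} \emph{Finite generation.} Fix $p$, and take $\iota$ as in 3.3.3. Write $\iota=\phi(t,z)$ with $\phi$ a monomial map to $\R^N$. Let $\Omega_0$ be the set of $(t,z)$ for which all $t_j$, and the boundary coordinate if there is one, are positive. Let $\Omega$ be its dense subset where no $z_i$ vanishes.

Since $\nu\sim_p\iota$, the map $\iota$ embeds an open neighborhood $A$ of $p$ into a small open neighborhood $U$ of $0\in\R^N$, and induces its functions. The $z_i$ are among the components of $\phi$, so by the product decomposition in 3.3.2 we can arrange that
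\[
\iota(A\cap D)=\phi(\Omega_0)\cap U.
\]
By density, the kernel of $\iota^{-1}\cO_{\R^N}\to\cO_A$ at $q\in A$ consists of the germs at $\iota(q)$ vanishing on $\phi(\Omega)$.

We check condition $(*)$ of 3.3.1 at $\iota(q)$. The $t_j$ which are non-zero at $q$ are those with $j\notin J(q)$. Suppose that two components $t^mz_i$ and $t^{m'}z_i$ are both non-zero at $q$, where the exponent $0$ is allowed. Then $t^{m-m'}$ has a finite non-zero limit along the torus orbit of $q$. The parameters $s_j$ tend to $0$ independently, so 3.2.3 (1) forces $m(j)=m'(j)$ for all $j\in J(q)$.

We may thus take for $\xi$ the $t_j$ with $j\notin J(q)$, together with one component $t^mz_i$ non-zero at $q$ for each $i$ which has such a component. For $\omega$ we take the remaining $t_j$, and the $z_i$ for the remaining $i$.

By 3.3.1, the kernel is generated at every point of $A$ by one and the same polynomial ideal $I$. This ideal is finitely generated by Hilbert's basis theorem. Parts (i) and (ii) are proved.

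\medskip\noindent\emph{Remark.} It is useful here to take all polynomial relations. For a weight with entries of both signs, say $m=(1,-2)$, the equations listed in \cite[3.4.2]{II} for $f=t^mg$ and $h=t^{-m}g$ are $t_2^2f=t_1g$ and $t_2^2g=t_1h$. They do not generate the relation $fh=g^2$.

\para{3.4.3} \emph{Comparison of the two structures.} At a point $p$, use the splittings $\tau_p$ of $\cW(p)$ and $\bar\tau_p$ of $\overline\cW(p)$. Use the distances of 3.2.1, with the same $\beta_j$ for $j\ne W$. If $(t,y)$ are the coordinates in case I, then by 1.1.1 those in case II are
\[
t^{II}=(t_j)_{j\ne W},\qquad
y^{II}=\begin{cases}(\bar y,\ \delta(y))&\text{if }W\notin\cW(p),\\(\bar y,\ t_W\circ\delta(y))&\text{if }W\in\cW(p).\end{cases}
\]
The other coordinates are the same, apart from the constant $Y_W=0$. In the second line $\delta(y)\ne0$ near $y(p)$, and $\epsilon(y^{II})=t_W\,\epsilon(\delta(y))$. So the identity map is a morphism, and it matches the generators of the two log structures up to positive units.

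If $W$ is pure, then $\cL=0$ and $D_\nspl$ is empty, so the two kinds of charts coincide.

\para{3.4.4} \emph{The topology in the pure case.} Let $W$ be pure. The topology of \cite{KU1} has the following two properties, which are established in \cite{KU2} and quoted in this form in \cite[3.4.21]{II}.

(1) Every $\DS^I(\Theta)$ is open and is a regular space.

(2) Let $p\in\DS$, let $\br$ lie on its torus orbit, and let $K_\br\subset G$ be the stabilizer of $h_\br$. A net $x$ in $D$ converges to $p$ if and only if it can eventually be written as $x=\tau_p(s)e^ge^k\br$, with $s\in\R_{>0}^{\cW(p)}$, $g\in\fg$ and $k\in\operatorname{Lie}K_\br$, so that
\[
s\to0,\qquad k\to0,\qquad\Ad(\tau_p(s))^ng\to0\quad(n=0,\pm1).
\]

These properties determine the topology, by extension by continuity from the dense set $D$ to a regular space \cite[Ch.~I, \S8, no.~5]{Bn}. Our topology satisfies (1), since $\nu$ embeds $\DS^I(\Theta)$ in a metrizable space. To prove (2), use the chart of 3.3.2. By 3.2.4, $x\to p$ in our topology if and only if $(t,y,\Gamma)\to(0,\br,1)$.

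Suppose that this holds. Put $s=t$ and $g=-\frac12\log h_y$. Then $g$ tends to $0$. So do $\Ad(\tau_p(s))g=-\frac12\log\Gamma$ and its transpose $\Ad(\tau_p(s))^{-1}g$. The point $e^{-g}y$ tends to $\br$, so it equals $\kappa\br$ with $\kappa\to1$ in $G$. Its Hodge metric is $e^gh_ye^g=1$. Hence $\kappa\in K_\br$, and we take $k=\log\kappa$.

Conversely, let $x=\tau_p(s)e^ge^k\br$ be as in (2). Put $u=\beta(e^ge^k\br)$, which tends to $1$. Then $t=su\to0$ and $y=\tau_p(u)^{-1}e^ge^k\br\to\br$. With $g_\pm=\Ad(\tau_p(s))^{\pm1}g$, we also have
\[
\Gamma=\tilde\alpha(su)^2h_x=\tilde\alpha(u)^2\exp(-g_-^\top)\exp(-g_+)\to1.
\]
This proves (2), and completes the proof of Theorem 3.1.6. \qed

\end{document}
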